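\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3.2cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\U}{\mathcal U}
\newcommand{\Dd}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exa}[lem]{Examples}

\title{Compact manifolds with nonnegative Ricci curvature\\ for an arbitrary drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a compact manifold of dimension at least three has virtually abelian fundamental group if it carries a vector field, not necessarily a gradient, whose Bakry--\'Emery tensor of effective dimension $N\le 1$ or $N=\infty$ is nonnegative. For $N=\infty$ the full Cheeger--Gromoll splitting holds. As a consequence we describe the compact Weyl manifolds with nonnegative Ricci curvature and infinite fundamental group.
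\end{abstract}

\section{Introduction}

By the theorem of Cheeger and Gromoll \cite{CG}, the universal cover of a compact manifold with nonnegative Ricci curvature is the product of a Euclidean space and a compact factor. In several geometries the place of the Ricci tensor is taken by one of the Bakry--\'Emery tensors of a vector field $X$,
\[
\Ric_X=\Ric+\tfrac12\mathcal L_Xg,\qquad
\Ric_X^N=\Ric_X+\frac1{n-N}\,X^\flat\otimes X^\flat ,
\]
where $n$ is the dimension and $\Ric_X$ corresponds to $N=\infty$. Nonnegativity becomes weaker as $N$ runs from $n$ to $\infty$, and then from $-\infty$ to $1$. When $X$ is a gradient, the Cheeger--Gromoll theory extends to $N=\infty$ \cite{Lic,FLZ,WW}, and Wylie \cite{Wy} carried it down to $N=1$.

The fields that come from Weyl connections, pluriclosed metrics or extreme horizons need not be gradients. For general $X$ the theory is available when $n<N<\infty$ \cite{KWW}. For $N=\infty$ and $N\le1$, the known splitting theorems require control of the integrals of $X$ along geodesics, or of $X$ at infinity \cite{Wy,Lim}. The lift of a field on a compact manifold need not satisfy such conditions. To our knowledge it has remained open, even for $N=\infty$, whether the fundamental group must be virtually abelian.

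One case is well understood. Ivanov, Parton and Piccinni \cite{IPP}, building on \cite{Ga95}, describe compact locally conformal parallel $\mathrm G_2$ and $\mathrm{Spin}(7)$ manifolds by passing to the Gauduchon gauge. There the Lee form becomes parallel, and the universal cover splits off a line. We apply the same normalization to the operator $\Delta-X$ and settle the general question.

\medskip\noindent{\bf Theorem A}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n\ge3$, and let $X$ be a vector field with $\Ric^1_X\ge0$. Then $\pi_1(M)$ is virtually abelian of rank at most $n$. It is virtually cyclic if $\Ric^1_X$ is positive definite at one point. Moreover, if $\Ric^N_X\ge0$ for some $N<1$, then the universal cover is isometric to $\R^k\times\Sigma$, the lift of $X$ comes from $\Sigma$, and $\Sigma$ is either compact or has exactly two ends.

\medskip\noindent{\bf Theorem B}
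Let $(M,g)$ be a compact Riemannian manifold of dimension $n\ge3$, and let $X$ be a vector field with $\Ric_X\ge0$. Then the universal cover is isometric to $\R^r\times\Sigma$ with $\Sigma$ compact, and the lift of $X$ is the sum of a constant field on $\R^r$ and a field on $\Sigma$. Moreover, $\pi_1(M)$ is finite if $\Ric_X$ is positive definite at one point.

\medskip
The two-ended alternative in Theorem A does occur, and it can prevent any splitting (Examples~\ref{ex}). For Weyl connections, Theorem B shows that the cone picture of \cite{IPP} needs only nonnegative Ricci curvature and an infinite fundamental group; that the Lee form is closed becomes part of the conclusion ({\bf Theorem~\ref{weyl}}). Results of this kind involving the first Betti number are due to Alexandrov and Ivanov \cite{AI}.

The main new step uses no curvature. For every $X$, the operator $\Delta-X$ has a nonconstant Lipschitz harmonic function on the universal cover, unless $\pi_1(M)$ is virtually cyclic ({\bf Corollary~\ref{lip}}). For symmetric random walks on infinite groups, the existence of such functions is an ingredient in the proofs of Gromov's theorem by Kleiner and Shalom--Tao \cite{Kl,ST}. Their arguments rely on self-adjointness, which we replace by the Gauduchon density. We also borrow a counting argument of Burton and Keane \cite{BK}. The device of passing to a limit in which a gradient attains its supremum is familiar from the discrete setting, see \cite{JMR}.

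\section{Preliminaries}

Manifolds are connected and have no boundary, and all tensors are smooth. We write $\tilde M$ for the universal cover of the compact manifold $M$, and $\Gamma=\pi_1(M)$ for its deck group. Lifted tensors keep their names. Put
\[
L=\Delta-X,\qquad \Delta=\dv\nabla .
\]
A function is called \emph{harmonic} if it is annihilated by $L$. The Bochner formula reads
\begin{equation}\label{boch}
L\la\nabla u,\nabla v\ra-\la\nabla Lu,\nabla v\ra-\la\nabla u,\nabla Lv\ra
=2\la\nabla^2u,\nabla^2v\ra+2\Ric_X(\nabla u,\nabla v).
\end{equation}

Next, let $\Sigma$ be a complete noncompact manifold with a cocompact group of isometries preserving $X$. Interior elliptic estimates for $L$ are then uniform on $\Sigma$. By the usual cutoff argument, $\int_\Sigma\dv V=0$ whenever $|V|$ and $\dv V$ are both integrable.

We discretize $\Sigma$ as in \cite{Ka}. Take a maximal $1$-separated subset, and join two of its points if their distance is at most $3$. The resulting graph $\G$ has bounded degree and is quasi-isometric to $\Sigma$, so the two have the same ends. Let $\bar v(p)$ be the mean of a function $v$ over $B(p,2)$. The $L^1$ Poincar\'e inequality on balls of bounded radius \cite{Bu} gives
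\begin{equation}\label{net}
\sum_{p\sim q}|\bar v(p)-\bar v(q)|\le C\|\nabla v\|_1,
\qquad\text{and also}\qquad
\|v\|_1\le C\sum_p\bar v(p)\quad\text{if }v\ge0 .
\end{equation}
If $v$ is Lipschitz and $\nabla v\in L^1$, the same Poincar\'e inequality shows that $\sup_{B(p,1)}|v-\bar v(p)|\to0$ as $p\to\infty$.

\section{Structure of compact manifolds}

The existence of the Gauduchon gauge rests on the following fact, which we use in its linear form.

\begin{teo}\label{gau}{\rm\cite{Ga84}}
On a compact manifold, the kernel of the formal adjoint of $L$ is spanned by a positive function $m$. The equation $Lv=q$ is solvable if and only if $\int mq=0$.
\end{teo}

In other words, the field $Y=\nabla m+mX$ is divergence free, and
\begin{equation}\label{div}
m\,Lv=\dv(m\nabla v)-\la Y,\nabla v\ra=\dv(m\nabla v-vY).
\end{equation}

\subsection{Proof of Theorem A}

\begin{exa}\label{ex}
On the round product $S^{n-1}\times S^1$, the field $X=\partial_t$ satisfies $\Ric_X^N>0$ for every $N\le1$. The inequality persists for all $C^2$-close metrics, among which there are metrics with irreducible holonomy. So positivity allows an infinite fundamental group, and it does not force a splitting.

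On hyperbolic space $dt^2+e^{2t}|dx|^2$, the field $X=c\,\partial_t$ satisfies $\Ric_X^N>0$ for given $N\le 1$ and large $c$. It is preserved by a transitive group of isometries. Thus the proof must use the discreteness of $\Gamma$, and not only its cocompactness.
\end{exa}

The first proposition holds in every dimension, with no assumption on curvature.

\begin{pro}\label{key}
Suppose that $\tilde M=\R^k\times\Sigma$ isometrically, with $k\ge0$, that $\Gamma$ acts by product isometries, and that $X$ comes from $\Sigma$. If every Lipschitz harmonic function on $\Sigma$ is constant, then $\Sigma$ is compact or has exactly two ends. Accordingly, $\Gamma$ is virtually abelian of rank at most $k$ or at most $k+1$.
\end{pro}

\begin{proof}
The group $\Gamma$ acts cocompactly on $\Sigma$ and preserves $X$. In Steps 1--4 we assume that $\Sigma$ is noncompact, and $L$ denotes the operator on $\Sigma$.

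Lift the function of Theorem~\ref{gau} to $\tilde M$ and average it over balls of radius $R$ in $\R^k$. The mean of its Laplacian in the $\R^k$ variables is $O(1/R)$. A limit as $R\to\infty$ is therefore a function $m$ on $\Sigma$ which lies between two positive constants, has bounded gradient, and satisfies \eqref{div} with $Y$ bounded and divergence free.

\smallskip\noindent\emph{Step 1: an a priori estimate.}
There is a constant $C_0$ such that
\begin{equation}\label{apriori}
\|\nabla v\|_\infty\le C_0\|Lv\|_\infty
\end{equation}
for all smooth Lipschitz functions $v$ on $\Sigma$. If not, there are $v_j$ with $\|\nabla v_j\|_\infty=1$ and $\|Lv_j\|_\infty\to0$. After composing with elements of $\Gamma$ and adding constants, we have $v_j(x_j)=0$ and $|\nabla v_j|(x_j)\ge1/2$ at points $x_j$ of a fixed compact set. By the interior $W^{2,p}$ estimates, a subsequence converges in $C^1_{\rm loc}$. The limit is a nonconstant Lipschitz harmonic function, against the hypothesis.

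\smallskip\noindent\emph{Step 2: the resolvent has uniformly integrable gradient.}
Fix a nonzero function $w\ge0$ in $C_c^\infty(\Sigma)$. For $0<\lambda<1$, let $G_\lambda$ be the increasing limit of the Dirichlet solutions of $(\lambda-L)G=w$ on a smooth exhaustion of $\Sigma$. Then $0\le\lambda G_\lambda\le\|w\|_\infty$. Integrating \eqref{div} over the exhausting domains gives $\lambda\int mG_\lambda\le\int mw$. Thus $G_\lambda$ is integrable. It is Lipschitz by the interior estimates, so it tends to zero at infinity. We claim that
\begin{equation}\label{L1}
\|\nabla G_\lambda\|_\infty+\|\nabla G_\lambda\|_1\le C,\qquad\text{with $C$ independent of $\lambda$.}
\end{equation}
The first bound follows from \eqref{apriori}, since $|LG_\lambda|\le2\|w\|_\infty$.

For the second, choose a closed ball $B\subset\R^k$ centred at $0$ and a compact set $K_0\subset\Sigma$ such that the $\Gamma$-translates of $B\times K_0$ cover $\tilde M$. Let $\Gamma_1$ be the set of those $\gamma\in\Gamma$ which send $0\in\R^k$ into $B$. A translate of $B\times K_0$ which meets $\{0\}\times\Sigma$ comes from $\Gamma_1$. Hence the sets $\gamma K_0$, $\gamma\in\Gamma_1$, cover $\Sigma$. The compact set $B\times\operatorname{supp}w$ contains a bounded number of points of each $\Gamma$-orbit in $\tilde M$, and $\Gamma$ acts freely there. So
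\[
\sum_{\gamma\in\Gamma_1}w\circ\gamma\le C_1\quad\text{on }\Sigma .
\]
Consider a finite sum $v=\sum\pm\, G_\lambda\circ\gamma$ over distinct elements of $\Gamma_1$. It vanishes at infinity and satisfies $|(\lambda-L)v|\le C_1$. The maximum principle gives $\lambda|v|\le C_1$, so $|\nabla v|\le2C_0C_1$ by \eqref{apriori}. At a given point $x$, and for each vector of an orthonormal basis at $x$, we may choose the signs so that all the derivatives along that vector are nonnegative. Therefore
\[
\sum_{\gamma\in\Gamma_1}|\nabla G_\lambda|(\gamma x)\le 2C_0C_1\dim\Sigma .
\]
Integration over $x\in K_0$ proves \eqref{L1}. We can now integrate \eqref{div} over all of $\Sigma$, and we find
\begin{equation}\label{mass}
\lambda\int mG_\lambda=\int mw>0 .
\end{equation}

\smallskip\noindent\emph{Step 3: $\Sigma$ has at most two ends.}
Suppose it has at least three. By cocompactness there is $r$ such that the complement of every $r$-ball of $\G$ has at least three infinite components.

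We recall from \cite{BK} that removing $j\ge1$ disjoint $r$-balls leaves at least $j+2$ infinite components. Indeed, choose one of the balls and a component of its complement that contains as many of the other balls as possible. This component contains all the others, since any ball outside it would do better. Removing the chosen ball last thus raises the number of infinite components by at least one, and induction applies.

A finite set $A\subset\G$ contains the centres of at least $|A|/C$ disjoint $r$-balls. Each infinite component left by their removal contains a vertex at distance exactly $r+1$ from $A$. The number of such vertices is at most $C|\partial A|$, where $\partial A$ is the edge boundary. Hence $|A|\le C|\partial A|$. Apply this to the superlevel sets of $\bar G_\lambda$ and use \eqref{net}. The result is $\|G_\lambda\|_1\le C\|\nabla G_\lambda\|_1$. For small $\lambda$ this contradicts \eqref{L1} and \eqref{mass}.

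\smallskip\noindent\emph{Step 4: $\Sigma$ has more than one end.}
The functions $\lambda G_\lambda$ have bounded integrals and gradients of order $\lambda$. Since $\Sigma$ has infinite volume, they tend to zero locally uniformly as $\lambda\to0$. By \eqref{L1}, a sequence of the functions $G_\lambda-G_\lambda(o)$, with $o$ a base point, converges in $C^1_{\rm loc}$ to a Lipschitz function $G$ with
\[
LG=-w,\qquad \nabla G\in L^1 .
\]

Suppose that $\Sigma$ has one end. By \eqref{net}, the variation of $\bar G$, summed over all edges outside a suitable finite set, is as small as we like. All but finitely many vertices are joined by simple paths avoiding that set. Hence $\bar G$, and with it $G$, has a finite limit at infinity, which we normalize to be $0$.

The truncations $G^\varepsilon=\operatorname{sgn}(G)\max(|G|-\varepsilon,0)$ are then Lipschitz with compact support, so $\int\la Y,\nabla G^\varepsilon\ra=0$. By dominated convergence, $\int\la Y,\nabla G\ra=0$. Moreover $m\nabla G$ is integrable, and so is its divergence, by \eqref{div}. Integrating \eqref{div} now gives $\int mw=0$, which is false.

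\smallskip\noindent\emph{Step 5: the group.}
If $\Sigma$ is compact, $\Gamma$ acts properly by isometries on $\R^k$.

If $\Sigma$ has two ends, pass to the subgroup $\Gamma'$ of index at most two that fixes both. Choose a compact connected set $K$ whose complement has exactly two components $E$ and $E'$, both unbounded. Then
\[
\tau(\gamma)=\int_\Sigma(\mathbf 1_E-\mathbf 1_{\gamma E})
\]
defines a homomorphism $\Gamma'\to\R$. If $\gamma K\subset E$, then $K\cup E'\subset\gamma E'$. In that case $\gamma E\subset E$, and $E\setminus\gamma E$ contains all points of $E$ at distance less than $d(K,\gamma K)$ from $K$. The case $\gamma K\subset E'$ is symmetric. Thus $|\tau(\gamma)|\to\infty$ as $d(K,\gamma K)\to\infty$. Letting $\Gamma'$ act on an extra factor $\R$ by the translations $\tau$, we obtain a proper isometric action on $\R^{k+1}$.

In both cases the conclusion follows from Bieberbach's theorem, because a finitely generated finite-by-abelian group is virtually abelian.
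\end{proof}

The case $k=0$ deserves a separate statement.

\begin{cor}\label{lip}
Let $X$ be any vector field on a compact Riemannian manifold $M$. If $\pi_1(M)$ is not virtually cyclic, then $\tilde M$ carries a nonconstant Lipschitz solution of $\Delta u=X(u)$.
\end{cor}

For the rest of this subsection, $n\ge3$ and $\Ric_X^1\ge0$. Put $\alpha=X^\flat/(n-1)$.

\begin{lem}\label{max}
Let $u$ be a harmonic function on $\tilde M$ with $|\nabla u|\le1$, and with equality at some point. Then $\nu=\nabla u$ has length $1$ everywhere and, with $a=\alpha(\nu)$,
\begin{equation}\label{hess}
\nabla^2u=a\,(g-du\otimes du),\qquad \Ric^1_X(\nu,\cdot)=0 .
\end{equation}
If $\Ric_X^N\ge0$ for some $N<1$, then $a=0$.
\end{lem}

\begin{proof}
Put $h=|\nabla u|^2$. Where $h>0$, let $e=\nabla u/\sqrt h$, and let $S$ be the trace-free part of the restriction of $\nabla^2u$ to $e^\perp$. That restriction has trace $X(u)-\nabla^2u(e,e)$, and $2X(u)\nabla^2u(e,e)=\la X,e\ra\, e(h)$. Therefore
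\[
|\nabla^2u|^2\ge|S|^2+\frac{X(u)^2}{n-1}-\alpha(e)\,e(h),
\]
and \eqref{boch} gives
\[
\tfrac12Lh+\alpha(e)\,e(h)\ \ge\ |S|^2+\Ric^1_X(\nabla u,\nabla u)\ \ge\ 0 .
\]
By the strong maximum principle, $h\equiv1$. Then $\nabla^2u(\nu,\cdot)=0$, $S=0$ and $\Ric_X^1(\nu,\nu)=0$. This is \eqref{hess}, since $\Ric_X^1$ is semidefinite. For $N<1$, the difference $\Ric^1_X-\Ric^N_X$ is a positive multiple of $\alpha\otimes\alpha$, which proves the last assertion.
\end{proof}

Let $\U$ be the set of harmonic functions on $\tilde M$ whose gradient has length $1$ everywhere. Let $\Dd$ be the pointwise span of these gradients. By \eqref{hess}, each line field $\R\nabla u$ with $u\in\U$ is parallel for the connection $\nabla_AB-\alpha(B)A$. So $\Dd$ is a smooth $\Gamma$-invariant distribution of constant rank $k\ge0$, and
\begin{equation}\label{par}
\nabla_AB-\alpha(B)A\in\Dd\qquad\text{for every section $B$ of $\Dd$ and every vector $A$.}
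\end{equation}
In particular $\Dd$ is totally geodesic.

\begin{lem}\label{perp}
A Lipschitz harmonic function $v$ on $\tilde M$ with $\nabla v\perp\Dd$ is constant.
\end{lem}

\begin{proof}
Otherwise, normalize $v$ so that $\sup|\nabla v|=1$. Choose $\gamma_j\in\Gamma$ and a convergent sequence $x_j\to x$ with $|\nabla v|(\gamma_jx_j)\to1$. A subsequence of $v\circ\gamma_j-v(\gamma_jx)$ converges smoothly on compact sets to a harmonic function $u$ with $|\nabla u|\le 1$, $|\nabla u|(x)=1$ and $\nabla u\perp\Dd$. By Lemma~\ref{max}, $u\in\U$. Thus $\nabla u$ lies in $\Dd$, a contradiction.
\end{proof}

The next two propositions are needed only at the endpoint $N=1$.

\begin{pro}\label{two}
If $k\ge2$, then $\alpha$ vanishes on $\Dd$.
\end{pro}

\begin{proof}
Define $Q(A,B)=(\nabla_A\alpha)(B)+\alpha(A)\alpha(B)$, and let $P$ be its symmetric part. Then $\Ric^1_X=\Ric+(n-1)P$. For $u\in\U$, differentiating \eqref{hess} gives
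\begin{equation}\label{curv}
\sigma:=Q(\cdot,\nu)=da+a^2du,\qquad R(A,B)\nu=\sigma(A)B^\perp-\sigma(B)A^\perp ,
\end{equation}
where $\perp$ denotes projection to $\nu^\perp$. Taking the trace, we get $\Ric(B,\nu)=-(n-2)Q(B,\nu)$ for $B\perp\nu$. So $\Ric^1_X(\nu,\cdot)=0$ implies
\begin{equation}\label{skew}
(n-1)\,Q(\nu,B)=(n-3)\,Q(B,\nu)\qquad\text{for }B\perp\nu .
\end{equation}

Choose $u'\in\U$ with $\nu'=\nabla u'$ independent of $\nu$, and mark the corresponding objects with a prime. Orient the plane $\Pi$ spanned by $\nu$ and $\nu'$, and let $(\nu,e)$ and $(\nu',e')$ be positive orthonormal bases of $\Pi$. By \eqref{curv}, the identity $\la R(\cdot,\cdot)\nu,\nu'\ra=-\la R(\cdot,\cdot)\nu',\nu\ra$ becomes
\[
\sigma\wedge e^\flat=\sigma'\wedge e'^\flat .
\]
Since $e$ and $e'$ are independent, $\sigma$ and $\sigma'$ vanish on $\Pi^\perp$, and $Q(\nu,\nu)=Q(\nu',\nu')$. Call this common value $c$.

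On $\Pi$, write $Q=P+s\,\nu^\flat\wedge e^\flat$. Applying \eqref{skew} to both $u$ and $u'$ gives
\[
P(\nu,e)=P(\nu',e')=-(n-2)s .
\]
The matrices of $P|_\Pi$ in the two bases thus have the same first row and the same trace, so they coincide. This means that $P|_\Pi$ is invariant under a rotation different from $\pm\mathrm{id}$. Hence $P|_\Pi=c\,g$, and $s=0$ because $n\ge3$.

It follows that $\sigma=c\,du$ and $\sigma'=c\,du'$. From $da=(c-a^2)du$ we get $dc\wedge du=0$, and likewise $dc\wedge du'=0$. So $c$ is constant. It is the same for all elements of $\U$, and therefore $Q=c\,g$ on $\Dd$.

Along a unit speed geodesic tangent to $\Dd$, the value $b$ of $\alpha$ on the velocity solves $\dot b=c-b^2$ for all time. This forces $b^2\le c$. Hence the orthogonal projection $Z$ of $\alpha^\sharp$ to $\Dd$ satisfies $|Z|^2\le c$. We compute $\dv Z$ in a frame adapted to $\Dd$. The directions in $\Dd$ contribute $kc-|Z|^2$, and by \eqref{par} each normal direction contributes $|Z|^2$. Thus
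\[
\dv Z=kc+(n-k-1)|Z|^2\ge(n-1)|Z|^2 .
\]
As $Z$ descends to the compact manifold $M$, it vanishes.
\end{proof}

\begin{pro}\label{one}
If $k=1$, then $\Gamma$ is virtually abelian of rank at most $2$.
\end{pro}

\begin{proof}
Take $u\in\U$. After passing to a cover of degree at most two, $du$ descends to a nowhere vanishing closed form on $M$. Approximating it by a form with rational periods \cite{Ti}, we obtain a fibration $M\to S^1$ whose connected fibre $F$ is transverse to $\nu$. Let $f\colon F\to F$ be the return map of the flow of $\nu$. Then $\Gamma=\pi_1(F)\rtimes\Z$, so it suffices to show that $\pi_1(F)$ is virtually cyclic. We may assume that $\pi_1(F)$ is infinite.

If a local function $v$ satisfies $\nu(v)=0$, then \eqref{hess} and \eqref{boch} give
\begin{equation}\label{flow}
\nu\bigl(|\nabla v|^2\bigr)=-2a\,|\nabla v|^2,\qquad \nu(Lv)=-2a\,Lv .
\end{equation}
For the second identity we used $\la\nabla^2u,\nabla^2v\ra=a\Delta v$ and $\Ric_X(\nu,\nabla v)=-aX(v)$.

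Extend a function on $F$ locally so that it is constant along the flow, apply $L$, and restrict to $F$. This defines an operator $L_F=\Delta_{g_F}-X_F$, where $g_F$ is the restriction of $g-du\otimes du$ to $TF$ and $X_F$ is a vector field on $F$. Let $\psi\in C^\infty(F)$ be the integral of $a$ along the orbit up to the first return. By \eqref{flow},
\[
f^*g_F=e^{2\psi}g_F,\qquad f^*L_F=e^{-2\psi}L_F .
\]

We claim that $f$ is an isometry of some metric $e^{2\rho}g_F$. If $n=3$, take the unique conformal metric of constant curvature and unit area on the surface $F$. If $n\ge4$, take the Gauduchon gauge, as follows. Let $m_F$ be given by Theorem~\ref{gau} for $L_F$. Its uniqueness implies that $(m_F\circ f)\,e^{(n-3)\psi}$ is a constant multiple of $m_F$. So $f$ is a homothety of $m_F^{2/(n-3)}g_F$, and it is an isometry because $F$ is compact.

Thus $\psi=\rho-\rho\circ f$, and the integrals of $a$ over arbitrary orbit segments are uniformly bounded. The universal cover $\tilde F\subset\tilde M$ meets each orbit exactly once. By \eqref{flow}, a Lipschitz $L_F$-harmonic function on $\tilde F$ extends along the flow to a Lipschitz harmonic function on $\tilde M$ with gradient orthogonal to $\Dd$. By Lemma~\ref{perp} it is constant. Corollary~\ref{lip}, applied to $F$, shows that $\pi_1(F)$ is virtually cyclic.
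\end{proof}

\medskip
Suppose now that $k\ne1$, or that $\Ric_X^N\ge0$ for some $N<1$. By Proposition~\ref{two} or Lemma~\ref{max}, $\alpha$ vanishes on $\Dd$. Then every $u\in\U$ has parallel gradient $\nu$, and $X(u)=0$. We get a $\Gamma$-invariant splitting $\tilde M=\R^k\times\Sigma$ with $X$ tangent to $\Sigma$. The equation $\Ric^1_X(\nu,\cdot)=0$ reduces to $\nabla_\nu X=0$, so $X$ comes from $\Sigma$. By Lemma~\ref{perp}, Proposition~\ref{key} applies. The rank is at most $n$, because a noncompact $\Sigma$ has positive dimension.

In the remaining case, $k=1$, the assertion on $\pi_1(M)$ is Proposition~\ref{one}. Finally, if $\Ric_X^1$ is positive definite at a point, then $\U$ is empty by \eqref{hess}. So $k=0$, and $\Gamma$ is virtually cyclic. This completes the proof of Theorem~A.

\subsection{Proof of Theorem B}

Since $\Ric^1_X\ge\Ric_X$, Theorem A provides a finite cover $M'$ of $M$ with fundamental group $\Z^r$. It remains to represent its cohomology by parallel forms.

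\begin{pro}\label{parallel}
On a compact manifold $M'$ with $\Ric_X\ge0$, every class in $H^1(M',\R)$ contains a parallel form $\eta$. Moreover:
\begin{enumerate}
\item $\eta(X)$ is constant;
\item $\Ric_X(\eta^\sharp,\cdot)=0$ and $\nabla_{\eta^\sharp}X=0$.
\end{enumerate}
\end{pro}

\begin{proof}
Adding $dv$ to a closed form $\eta$ changes $\dv\eta^\sharp-\eta(X)$ by $Lv$. By Theorem~\ref{gau}, we can choose the representative so that this function is constant. Applying \eqref{boch} to local primitives of $\eta$, we find
\[
L|\eta|^2=2|\nabla\eta|^2+2\Ric_X(\eta^\sharp,\eta^\sharp).
\]
Integration against $m$ shows that both terms on the right vanish. So $\eta$ is parallel, $\eta(X)$ is constant, and $\Ric_X(\eta^\sharp,\cdot)=0$. The last identity then reduces to $\nabla_{\eta^\sharp}X=0$.
\end{proof}

\medskip
Apply this to a basis of $H^1(M',\Z)$. The resulting parallel forms split $\tilde M$ as $\R^r\times\Sigma$. They also define a fibration $M'\to T^r$ which induces an isomorphism of fundamental groups. Its fibre is $\Sigma$, which is therefore compact. Properties 1 and 2 give the decomposition of $X$. If $\Ric_X$ is positive definite at a point, property 2 forces $r=0$. Theorem B is proved.

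\subsection{Weyl structures and further remarks}

A Weyl connection on a conformal manifold $(M,[g])$ is a torsion-free connection $D$ with $Dg=-2\theta\otimes g$. The $1$-form $\theta$ is its Lee form with respect to $g$. If $M$ is compact and $n\ge3$, there is a metric in $[g]$, unique up to scale, for which $\theta$ is coclosed \cite{Ga84,Ga95}. This is the Gauduchon metric.

\begin{teo}\label{weyl}
Let $D$ be a Weyl connection on a compact conformal manifold of dimension $n\ge3$ with infinite fundamental group. Suppose that the symmetric part of the Ricci tensor of $D$ is nonnegative. Then the Lee form $\theta$ of the Gauduchon metric $g$ is parallel, and one of the following holds.
\begin{enumerate}
\item $\theta=0$, and $D$ is the Levi-Civita connection of a metric with $\Ric\ge0$.
\item $\theta\ne0$, and $(M,g)$ is the mapping torus of an isometry of a compact manifold $(F,g_F)$ with $\Ric_F\ge(n-2)|\theta|^2g_F$. On the cyclic cover, $D$ is the Levi-Civita connection of the cone over $(F,|\theta|^2g_F)$.
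\end{enumerate}
\end{teo}

\begin{proof}
Put $X=-(n-2)\theta^\sharp$. As $\theta$ is coclosed, the standard formula for the Ricci tensor of a Weyl connection gives
\begin{equation}\label{ricweyl}
\Ric_X=\Ric^D_{\rm sym}+(n-2)\bigl(|\theta|^2g-\theta\otimes\theta\bigr).
\end{equation}
Both summands are nonnegative. By Theorem B, $\tilde M=\R^r\times\Sigma$ with $\Sigma$ compact, and $r\ge1$ since $\pi_1(M)$ is infinite.

Let $\nu$ be a constant unit field on $\R^r$. By Proposition~\ref{parallel}, $\Ric_X(\nu,\nu)=0$ and $\theta(\nu)$ is constant. Then \eqref{ricweyl} forces $\theta=\theta(\nu)\nu^\flat$, so $\theta$ is parallel.

If $\theta\neq0$, this can hold for all such $\nu$ only when $r=1$. We may then write $\theta=|\theta|\,dt$. The group $\Gamma$ acts on $\R$ by translations, with discrete image because $\Sigma$ is compact. So $M$ is a mapping torus, whose fibre $F$ is the quotient of $\Sigma$ by the kernel of this action. The bound on $\Ric_F$ is \eqref{ricweyl}. Finally, $D$ is the Levi-Civita connection of the cone metric $e^{2|\theta|t}(dt^2+g_F)$.
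\end{proof}

By \eqref{ricweyl}, every mapping torus as in case 2 does have nonnegative Weyl Ricci curvature, so the description is complete.

\begin{rem}
The tensor $\Ric^1_X$ is the symmetric part of the Ricci tensor of the connection $\nabla_AB-\alpha(A)B-\alpha(B)A$, see \cite{WY}. Every torsion-free connection with the same unparametrized geodesics as $g$ has this form. Hence, by Theorem A, a compact manifold of dimension at least three has virtually abelian fundamental group if it carries a torsion-free connection with Riemannian geodesics and nonnegative symmetric Ricci tensor.
\end{rem}

\begin{rem}
For a pluriclosed Hermitian metric with torsion $H$ and Lee field $X$, the $(1,1)$-part of the Bismut Ricci form corresponds to the symmetric tensor $\Ric_X-\frac14H^2$, see \cite{StT}. Here $H^2$ is nonnegative. So Theorem B applies to every compact pluriclosed manifold of complex dimension at least two on which that $(1,1)$-form is nonnegative.
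\end{rem}

\end{document}
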